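# Strong convergence to operator-valued semicirculars from the commutation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the weak and strong convergence theorems of Jekel, Lee, Nelson and Pi. We write each Gaussian matrix as a creation operator plus its adjoint. A single estimate shows that, on polynomials of low degree, these operators nearly satisfy the Toeplitz relations, and that the covariance maps act on them as they do in the limit. The proof also weakens the hypothesis $\|T\|(\log n)^3\to0$ to $\|T\|\log n\to0$, which is the optimal order.

## 1. The theorem

### Setting

Fix index sets $I$ and $\Omega$. A *covariance polynomial* is a formal expression in variables $t_\omega,t_\omega^*$ ($\omega\in\Omega$) and $y_i=y_i^*$ ($i\in I$). It is built from linear combinations, products, and linear symbols $\Lambda_{ij}$ satisfying $\Lambda_{ij}(f)^*=\Lambda_{ji}(f^*)$. These expressions form a unital $*$-algebra $\mathcal C$. Let $\mathcal C_0$ be the subalgebra of expressions containing no $y_i$.

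**The limit.** Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $B\subset M$ be a von Neumann subalgebra with trace-preserving conditional expectation $E_B$, and let $b_\omega\in B$. Let $(x_i)_{i\in I}\subset M$ be a $B$-valued semicircular family with covariance maps $\eta_{ij}:B\to B$ [Sp, Sh1].

Thus the $x_i$ are self-adjoint and their only nonzero $B$-valued cumulants are the second ones, given by $\eta$. Written out, this says that for $a_0,\dots,a_m\in B$,
$$
E_B(a_0x_{i_1}a_1\cdots x_{i_m}a_m)=\sum_{\kappa\in NC_2(m)}[a_0x_{i_1}a_1\cdots x_{i_m}a_m]_\kappa . \tag{1}
$$
The sum is over noncrossing pairings of the letters $x$. The term $[\,\cdot\,]_\kappa$ is obtained by repeatedly replacing an innermost pair $x_iax_j$ by $\eta_{ij}(a)$.

For $f\in\mathcal C$, let $f^\infty\in M$ be its value at $t=b$, $y=x$, $\Lambda_{ij}=\eta_{ij}\circ E_B$.

**The matrices.** For each $k\ge1$, let $(X_i^{(k)})_{i\in I}$ be centered, jointly Gaussian, Hermitian matrices of size $n_k\ge2$. Let $b_\omega^{(k)}$ be deterministic matrices of the same size. Define linear maps on $M_{n_k}(\mathbb C)$ by
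$$
\eta^{(k)}_{ij}(a)=\mathbb E\,X_i^{(k)}aX_j^{(k)}.
$$
Assume that $\sup_k\|b^{(k)}_\omega\|<\infty$ and $\sup_k\|\eta^{(k)}_{ij}\|<\infty$ for all $\omega,i,j$. For finite $F\subset I$, let $T_F^{(k)}$ be the covariance matrix of the entries of $(X_i^{(k)})_{i\in F}$. This is also the Choi matrix of $(\eta_{ij}^{(k)})_{i,j\in F}$.

Let $f^{(k)}$ be the random matrix obtained by evaluating $f$ at $(b^{(k)},X^{(k)},\eta^{(k)})$. We write $\operatorname{tr}$ for the normalized trace and $\operatorname{Tr}$ for the usual one.

**Theorem.** *Suppose that $\operatorname{tr}a^{(k)}\to\tau(a^\infty)$ for all $a\in\mathcal C_0$.*

**(A)** *If $\|T_F^{(k)}\|\to0$ for every finite $F\subset I$, then*
$$\operatorname{tr}f^{(k)}\to\tau(f^\infty)\qquad\text{for every }f\in\mathcal C.$$

**(B)** *If, moreover, $\|T_F^{(k)}\|\log n_k\to0$ for every finite $F\subset I$, and $\|a^{(k)}\|\to\|a^\infty\|$ for all $a\in\mathcal C_0$, then*
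$$\|f^{(k)}\|\to\|f^\infty\|\qquad\text{for every }f\in\mathcal C.$$

*Both limits hold in $L^1$, hence in expectation. They hold almost surely if $\sum_k n_k^{-2}<\infty$, in particular if the $n_k$ are distinct.*

Almost sure convergence needs some growth condition on $n_k$. It fails for independent GUE matrices if each size is repeated often enough. In [JLNP] the condition is implicit: the Borel–Cantelli argument there bounds a sum over $k$ by the corresponding sum over $n$.

### Previous work

Part (A) is Theorem A of Jekel, Lee, Nelson and Pi [JLNP]. Their main result, Theorem B, gives both conclusions under the stronger hypothesis $\|T_F^{(k)}\|(\log n_k)^3\to0$. It extends the GUE theorems of Haagerup and Thorbjørnsen [HT] and Male [Ma]. Theirs is the only proof I know in this generality. It uses:

1. the spectral and moment comparison theorems of Bandeira, Boedihardjo and van Handel [BBvH];
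2. the linearization theorem of [HT];
3. the Toeplitz exactness theorem of Gao and Kunnawalkam Elayavalli [GKE], which rests on gauge-invariant uniqueness;
4. an approximation of covariance polynomials by averages over free and independent copies;
5. for the traces, estimates of crossing Wick pairings and a truncation in noncommutative $L^p$.

Recently Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] found a simple proof of the norm bound of [BBvH] for a single Gaussian matrix, already at the $\log n$ threshold. They split the matrix into creation and annihilation parts and restrict to low degree. Their main theorems bound norms of linear expressions, whereas linearization requires the whole spectrum. They do not replace steps 2–5.

### What is new, and what is borrowed

The proof below uses none of items 1–5. It applies the Toeplitz relations directly to the Gaussian matrices, a possibility raised as a question in the introduction of [JLNP]. There are two new points.

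- Norms on low-degree polynomials define a C\*-seminorm in which the operator-valued Toeplitz relations hold exactly.
- The estimate that proves these relations also eliminates every random variable inside a covariance map.

The improved logarithm in (B) comes with no extra work.

The splitting and the restriction to low degree come from [BKNPW]. Inequality (9) below is a two-matrix, weighted form of their bound $\kappa(X)\le v(X)$. Deducing strong convergence from asymptotic Toeplitz relations appears, for other models, in [GKE], [Sh2] and [CC]. Lemma 1(ii) is a case of Pimsner's universality theorem [Pi], and our direct proof uses the idea of the Wold decomposition (compare [MS]).

None of these results is assumed. We use only Gaussian integration by parts, the Hermite basis, elementary probability, and basic C\*-algebra theory.

## 2. The Toeplitz relations

Call $q\in\mathcal C$ *plain* if it is a linear combination of words $a_0y_{i_1}a_1\cdots y_{i_m}a_m$ with $a_r\in\mathcal C_0$. The plain polynomials form the $*$-algebra $\mathcal C_1$ freely generated by $\mathcal C_0$ and the $y_i$. The right side of (1), with $y,\Lambda$ in place of $x,\eta$, defines a linear map $\mathcal E:\mathcal C_1\to\mathcal C_0$ such that
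$$(\mathcal Eq)^\infty=E_B(q^\infty).$$

A *Toeplitz system* in a unital C\*-algebra $D$ consists of a unital $*$-homomorphism $\rho:\mathcal C_1\to D$ and elements $L_i\in D$ with
$$
\rho(y_i)=L_i+L_i^*,\qquad L_i^*\rho(a)L_j=\rho(\Lambda_{ij}a)\quad(a\in\mathcal C_0). \tag{2}
$$

**Lemma 1.** *Let $(\rho,L)$ be a Toeplitz system and let $q$ be plain.*

(i) *The difference $\rho(q)-\rho(\mathcal Eq)$ is a finite sum of terms $\rho(a)L_iY$ and $YL_i^*\rho(a)$. Here $a\in\mathcal C_0$, and $Y$ lies in the $*$-algebra generated by $\rho(\mathcal C_0)$ and the $L_j$.*

(ii) *If $\|\rho(a)\|\le\|a^\infty\|$ for all $a\in\mathcal C_0$, then $\|\rho(q)\|\le\|q^\infty\|$.*

*Proof.* (i) Expand every $\rho(y_i)$ as $L_i+L_i^*$. In each resulting word, contract factors $L_i^*\rho(a)L_j$ by (2) for as long as possible. Afterwards every remaining $L$ stands to the left of every remaining $L^*$. If any such letter remains, the word therefore has one of the two stated forms.

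No letter remains exactly when the original word is a balanced sequence of brackets, with $L^*$ opening and $L$ closing. These sequences correspond bijectively to noncrossing pairings, and together they contribute $\rho(\mathcal Eq)$.

(ii) *Step 1: introduce a grading.* Represent $D$ faithfully and unitally on a Hilbert space $H$. Let $S$ be the unilateral shift on $\ell^2(\mathbb N_0)$. Since $S^*S=1$, the formulas
$$\tilde\rho(a)=\rho(a)\otimes1\quad(a\in\mathcal C_0),\qquad \tilde L_i=L_i\otimes S$$
define another Toeplitz system. The unit vectors $u_m=m^{-1/2}(e_0+\dots+e_{m-1})$ are asymptotically fixed by both $S$ and $S^*$. Hence, for $h\in H$,
$$\|\tilde\rho(q)(h\otimes u_m)-\rho(q)h\otimes u_m\|\to0 .$$
It follows that $\|\rho(q)\|\le\|\tilde\rho(q)\|$.

*Step 2: the vacuum vectors are cyclic.* Put
$$W=\{w:\ \tilde L_i^*\tilde\rho(a)w=0\text{ for all }i\in I,\ a\in\mathcal C_0\},$$
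and let $K$ be the closed span of $\tilde\rho(\mathcal C_1)W$. We show by induction that $K$ contains every $H_m=H\otimes e_m$. Set $H_{-1}=0$, and note that $H_0\subset W$.

Suppose $H_{m-1},H_m\subset K$. Then $K$ contains the vectors
$$\tilde\rho(a)\tilde L_i\xi=\tilde\rho(ay_i)\xi-\tilde\rho(a)\tilde L_i^*\xi\qquad(\xi\in H_m,\ a\in\mathcal C_0,\ i\in I).$$
These vectors lie in $H_{m+1}$, and any vector of $H_{m+1}$ orthogonal to all of them belongs to $W$. Thus $H_{m+1}\subset K$.

*Step 3: positivity.* Let $B_0\subset B$ be the norm closure of $\{a^\infty:a\in\mathcal C_0\}$. By hypothesis, $a^\infty\mapsto\tilde\rho(a)$ extends to a representation $\pi$ of $B_0$. By (i), for every plain $u$ and all $w,w'\in W$,
$$\langle w',\tilde\rho(u)w\rangle=\langle w',\pi(E_B(u^\infty))w\rangle .$$

Put $R=\|q^\infty\|$. For a finite sum $\xi=\sum_r\tilde\rho(u_r)w_r$ with $u_r$ plain and $w_r\in W$, we obtain
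$$
R^2\|\xi\|^2-\|\tilde\rho(q)\xi\|^2=\sum_{r,s}\langle w_r,\pi(G_{rs})w_s\rangle,
\qquad
G_{rs}=E_B\big[(u_r^*(R^2-q^*q)u_s)^\infty\big]\in B_0 .
$$
The matrix $(G_{rs})$ is positive, because $(R^2-q^*q)^\infty\ge0$ and $E_B$ is completely positive. So the sum is nonnegative. Such vectors $\xi$ are dense by Step 2, and therefore $\|\tilde\rho(q)\|\le R$. ∎

## 3. The Gaussian estimate

A given covariance polynomial involves finitely many indices, so from now on we assume that $I$ is finite. Put
$$
\sigma^2=\sup_{k,i}\|\eta_{ii}^{(k)}(1)\|,\qquad \nu_k=\|T_I^{(k)}\|+\frac1{kn_k}.
$$
The last term only serves to make $\nu_k$ positive. We have $\nu_k\to0$ in (A), and $\nu_k\log n_k\to0$ in (B).

In this section we fix $k$ and omit it. Write $X_i=\sum_\alpha g_\alpha A_{i\alpha}$, with finitely many independent standard real Gaussians $g_\alpha$ and Hermitian matrices $A_{i\alpha}$. Then $\eta_{ij}(a)=\sum_\alpha A_{i\alpha}aA_{j\alpha}$.

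The matrix $\sum_\alpha\operatorname{vec}(A_{i\alpha})\operatorname{vec}(A_{i\alpha})^*$ is a diagonal block of $T_I$. Hence the map $z\mapsto\sum_\alpha z_\alpha A_{i\alpha}$ and its adjoint satisfy
$$
\Big\|\sum_\alpha z_\alpha A_{i\alpha}\Big\|_{\rm HS}^2\le\nu\sum_\alpha|z_\alpha|^2,
\qquad
\sum_\alpha|\operatorname{Tr}(A_{i\alpha}Z)|^2\le\nu\|Z\|_{\rm HS}^2 . \tag{3}
$$

Let $\mathcal P$ be the space of $\mathbb C^n$-valued polynomials in $g$, with norm $\|\xi\|^2=\mathbb E|\xi(g)|^2$. For real $p\ge0$, let $\mathcal P_p$ be the subspace of polynomials of degree at most $p$. Matrices with polynomial entries act on $\mathcal P$ by multiplication.

The derivative $\partial_\alpha=\partial/\partial g_\alpha$ has adjoint $\partial_\alpha^*=g_\alpha-\partial_\alpha$. Both commute with constant matrices, and
$$\partial_\alpha\partial_\beta^*=\delta_{\alpha\beta}+\partial_\beta^*\partial_\alpha .$$
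Since $g_\alpha=\partial_\alpha+\partial_\alpha^*$, we have
$$X_i=L_i+L_i^*,\qquad\text{where }L_i=\sum_\alpha A_{i\alpha}\partial_\alpha^* .$$

The operator $\sum_\alpha\partial_\alpha^*\partial_\alpha$ multiplies each Hermite polynomial by its total degree. So for $\xi,\xi_\alpha\in\mathcal P_p$,
$$
\|\xi-\mathbb E\xi\|^2\le\sum_\alpha\|\partial_\alpha\xi\|^2\le p\|\xi\|^2,
\qquad
\Big\|\sum_\alpha\partial_\alpha^*\xi_\alpha\Big\|^2\le(p+1)\sum_\alpha\|\xi_\alpha\|^2 . \tag{4}
$$
The first inequality is the Poincaré inequality. The third is the adjoint of the second, applied on $\mathcal P_{p+1}$.

Say that an operator $Y$ has *length at most $d$* if it is a sum of products, each consisting of a constant matrix and at most $d$ factors $\partial_\alpha$ or $\partial_\alpha^*$. Then $Y$ and $Y^*$ map $\mathcal P_p$ into $\mathcal P_{p+d}$. Let $\|Y\|_{\le p}$ be the norm of the restriction of $Y$ to $\mathcal P_p$. For $Y,Z$ of length at most $d$,
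$$
\|YZ\|_{\le p}\le\|Y\|_{\le p+d}\|Z\|_{\le p},\qquad
\|Y^*\|_{\le p}\le\|Y\|_{\le p+d},\qquad
\|Y\|_{\le p}^2\le\|Y^*Y\|_{\le p}. \tag{5}
$$

Extend the covariance maps to operators by $\eta_{ij}(Y)=\sum_\alpha A_{i\alpha}YA_{j\alpha}$. This does not increase length. The inequality $\sum_\alpha\|A_{j\alpha}\xi\|^2\le\sigma^2\|\xi\|^2$ and its adjoint give
$$
\|\eta_{ij}(Y)\|_{\le p}\le\sigma^2\|Y\|_{\le p}. \tag{6}
$$

**Lemma 2.** *For a constant matrix $a$ and an operator $Y$ of length at most $d$,*
$$
\|L_i^*aL_j-\eta_{ij}(a)\|_{\le p}\le(p+1)\,\nu\,\|a\|, \tag{7}
$$
$$
\|\eta_{il}(aL_jY)\|_{\le p}\le\sqrt{p+d+1}\;\nu\,\sigma\,\|a\|\,\|Y\|_{\le p}. \tag{8}
$$

*Proof.* We first show that for vectors $u_\alpha\in\mathbb C^n$,
$$
\sum_\beta\Big|\sum_\alpha A_{i\alpha}aA_{j\beta}u_\alpha\Big|^2\le\nu^2\|a\|^2\sum_\alpha|u_\alpha|^2 . \tag{9}
$$
Put $Z_r=\sum_\alpha u_\alpha e_r^*A_{i\alpha}$. The $r$th coordinate of the $\beta$th vector on the left is $\operatorname{Tr}(A_{j\beta}Z_ra)$. By (3), the left side is at most $\nu\|a\|^2\sum_r\|Z_r\|_{\rm HS}^2$. Row $s$ of $Z_r$ equals row $r$ of $\sum_\alpha u_\alpha(s)A_{i\alpha}$. Using (3) again,
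$$
\sum_r\|Z_r\|_{\rm HS}^2=\sum_s\Big\|\sum_\alpha u_\alpha(s)A_{i\alpha}\Big\|_{\rm HS}^2\le\nu\sum_\alpha|u_\alpha|^2 .
$$
This proves (9).

Now let $\xi_\alpha\in\mathcal P_p$. Apply the last inequality of (4), and then (9) pointwise in $g$, to get
$$
\Big\|\sum_\alpha A_{i\alpha}aL_j\xi_\alpha\Big\|^2
=\Big\|\sum_\beta\partial_\beta^*\sum_\alpha A_{i\alpha}aA_{j\beta}\xi_\alpha\Big\|^2
\le(p+1)\nu^2\|a\|^2\sum_\alpha\|\xi_\alpha\|^2 . \tag{10}
$$

Both claims follow from (10). For $\xi\in\mathcal P_p$, the commutation relation gives
$$
(L_i^*aL_j-\eta_{ij}(a))\xi=\sum_\alpha A_{i\alpha}aL_j\,(\partial_\alpha\xi),
$$
and $\sum_\alpha\|\partial_\alpha\xi\|^2\le p\|\xi\|^2$. This proves (7). Next, by definition,
$$
\eta_{il}(aL_jY)\xi=\sum_\alpha A_{i\alpha}aL_j\,(YA_{l\alpha}\xi).
$$
Here $YA_{l\alpha}\xi\in\mathcal P_{p+d}$ and $\sum_\alpha\|YA_{l\alpha}\xi\|^2\le\sigma^2\|Y\|_{\le p}^2\|\xi\|^2$. This proves (8). ∎

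## 4. Proof of the theorem

### 4.1. A C\*-algebra in which the errors vanish

For a sequence $Y=(Y_k)$ of operators of uniformly bounded length, define
$$
N(Y)=\lim_{c\downarrow0}\ \limsup_{k\to\infty}\ \|Y_k\|_{\le c/\nu_k}.
$$
The outer limit exists by monotonicity. Let $\mathcal A$ be the set of such sequences with $N(Y)<\infty$.

Since $\nu_k\to0$, for fixed $c,d$ we eventually have $c/\nu_k+d\le2c/\nu_k$. So (5) shows that $\mathcal A$ is a unital $*$-algebra and that the seminorm $N$ satisfies
$$N(YZ)\le N(Y)N(Z),\qquad N(Y^*)=N(Y),\qquad N(Y^*Y)=N(Y)^2 .$$
Let $D$ be the C\*-algebra obtained by dividing out the sequences with $N=0$ and completing. By (6), the maps $\eta_{ij}^{(k)}$ induce bounded linear maps $\hat\eta_{ij}$ on $D$, with $\hat\eta_{ij}(Y)^*=\hat\eta_{ji}(Y^*)$.

By (5) and (7) with $a=1$, the sequence $(L_i^{(k)})$ has seminorm at most $\sigma$. Denote its class by $L_i$. It follows that $\mathcal A$ contains $(X_i^{(k)})$, and hence $(f^{(k)})$ for every $f\in\mathcal C$. Let $\rho(f)$ be the class of this sequence. Then $\rho:\mathcal C\to D$ is a unital $*$-homomorphism, and $\rho(\Lambda_{ij}f)=\hat\eta_{ij}(\rho(f))$.

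Take $p=c/\nu_k$ in Lemma 2, let $k\to\infty$, and then let $c\downarrow0$. For $a\in\mathcal C_0$ and $Y\in D$ we obtain
$$
L_i^*\rho(a)L_j=\rho(\Lambda_{ij}a),\qquad
\hat\eta_{il}(\rho(a)L_jY)=0,\qquad
\hat\eta_{il}(YL_j^*\rho(a))=0 .
$$
The second identity extends from $\mathcal A$ to $D$ by continuity, and the third follows by taking adjoints.

The first identity says that $(\rho|_{\mathcal C_1},L)$ is a Toeplitz system. By Lemma 1(i), the other two give
$$\rho(\Lambda_{ij}q)=\rho(\Lambda_{ij}\mathcal Eq)\qquad\text{for plain }q.$$
The same identity holds in $M$, because
$$(\Lambda_{ij}q)^\infty=\eta_{ij}(E_B(q^\infty))=(\Lambda_{ij}\mathcal Eq)^\infty .$$
So in any $f\in\mathcal C$ we may replace $\Lambda_{ij}q$ by $\Lambda_{ij}\mathcal Eq\in\mathcal C_0$ without changing $\rho(f)$ or $f^\infty$. Working from the inside out, we conclude:
$$
\text{for every }f\in\mathcal C\text{ there is a plain }q\text{ with }\rho(f)=\rho(q)\text{ and }f^\infty=q^\infty. \tag{11}
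$$
Fix such $f$ and $q$.

### 4.2. Traces: proof of (A)

**The mean.** Regard the basis vectors $e_s\in\mathbb C^{n_k}$ as constant polynomials, and put
$$\varphi_k(Y)=\frac1{n_k}\sum_s\langle e_s,Ye_s\rangle .$$
Then $\varphi_k(f^{(k)})=\mathbb E\operatorname{tr}f^{(k)}$ and $|\varphi_k(Y)|\le\|Y\|_{\le0}$. Since derivatives kill constants, $\varphi_k$ vanishes on $aL_i^{(k)}Y$ and $YL_i^{(k)*}a$ for every constant matrix $a$.

By (11) and Lemma 1(i), the sequence $f^{(k)}-(\mathcal Eq)^{(k)}$ is a sum of such terms and a sequence with $N=0$. Therefore
$$
\mathbb E\operatorname{tr}f^{(k)}=\operatorname{tr}(\mathcal Eq)^{(k)}+o(1)\longrightarrow\tau(E_B(q^\infty))=\tau(f^\infty). \tag{12}
$$

**The fluctuations.** Let $\psi=\operatorname{tr}f^{(k)}-\mathbb E\operatorname{tr}f^{(k)}$. By the product rule, $\partial_\alpha\psi$ is a sum of traces in which one occurrence of some $X_i$ has been replaced by $A_{i\alpha}$. Using cyclicity and the identity
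$$\operatorname{tr}(\eta^{(k)}_{jl}(Y)Z)=\operatorname{tr}(Y\eta^{(k)}_{lj}(Z)),$$
move the covariance maps enclosing this occurrence onto the other factors, outermost first. This gives $f_i\in\mathcal C$, independent of $k$ and $\alpha$, with
$$\partial_\alpha\psi=\sum_i\operatorname{tr}(A_{i\alpha}f_i^{(k)}).$$

Put $h=|I|\sum_if_i^*f_i$. By (3) and Cauchy–Schwarz, $|\nabla\psi|^2\le(\nu_k/n_k)\operatorname{tr}h^{(k)}$. Since $(\operatorname{tr}h^{(k)})^2\le\operatorname{tr}(h^2)^{(k)}$, applying (12) to $h^2$ gives
$$\mathbb E|\nabla\psi|^4=O(\nu_k^2/n_k^2).$$

The Poincaré inequality in (4), applied to $\psi$ and to $|\psi|^2$, yields
$$
\begin{aligned}
\mathbb E|\psi|^4=(\mathbb E|\psi|^2)^2+\operatorname{Var}|\psi|^2
&\le\mathbb E|\nabla\psi|^4+4\,\mathbb E\big[|\psi|^2|\nabla\psi|^2\big]\\
&\le9\,\mathbb E|\nabla\psi|^4+\tfrac12\mathbb E|\psi|^4 .
\end{aligned}
$$
Hence $\mathbb E|\psi|^4=O(\nu_k^2/n_k^2)$. This tends to zero, and it is summable if $\sum_kn_k^{-2}<\infty$. Together with (12) and the Borel–Cantelli lemma, this proves (A). ∎

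### 4.3. Norms: proof of (B)

Put $R=\|f^\infty\|$.

**The upper bound.** For $a\in\mathcal C_0$ the matrices $a^{(k)}$ are deterministic, so
$$\|\rho(a)\|=\limsup_k\|a^{(k)}\|=\|a^\infty\| .$$
Lemma 1(ii) and (11) therefore give $\|\rho(f)\|\le R$.

Fix $R''>R'>R$. By the definition of $N$, there is $c>0$ such that
$$\|(f^*f)^{(k)}\|_{\le c/\nu_k}\le (R')^2$$
for all large $k$. Let $d\ge1$ bound the lengths of the operators $(f^*f)^{(k)}$, and put $p_k=\lfloor c/(d\nu_k)\rfloor$. If we apply $(f^*f)^{(k)}$ at most $p_k$ times to a constant vector, the degree never exceeds $c/\nu_k$. Hence
$$
\mathbb E\|f^{(k)}\|^{2p_k}
\le\mathbb E\operatorname{Tr}\big((f^*f)^{(k)}\big)^{p_k}
=\sum_s\big\langle e_s,\big((f^*f)^{(k)}\big)^{p_k}e_s\big\rangle
\le n_k(R')^{2p_k}.
$$

Since $\nu_k\log n_k\to0$, we have $p_k/\log n_k\to\infty$. Taking roots gives $\limsup_k\mathbb E\|f^{(k)}\|\le R'$. Markov's inequality gives, for large $k$,
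$$
\mathbb P(\|f^{(k)}\|>R'')\le n_k(R'/R'')^{2p_k}\le n_k^{-2}.
$$
Now let $R',R''\downarrow R$ along sequences. We obtain $\limsup_k\mathbb E\|f^{(k)}\|\le R$. If $\sum_kn_k^{-2}<\infty$, the Borel–Cantelli lemma also gives $\limsup_k\|f^{(k)}\|\le R$ almost surely.

**The lower bound.** For each fixed $m$, part (A) gives
$$
\|f^{(k)}\|\ge\big(\operatorname{tr}|f^{(k)}|^{2m}\big)^{1/2m}\longrightarrow\tau\big(|f^\infty|^{2m}\big)^{1/2m}.
$$
Since $\tau$ is faithful, the right side tends to $R$ as $m\to\infty$. So $(R-\|f^{(k)}\|)_+\to0$ in probability, and almost surely if $\sum_kn_k^{-2}<\infty$. This completes the almost sure statement.

These positive parts are bounded by $R$, so they also tend to zero in $L^1$. With the upper bound,
$$
\mathbb E\big|\,\|f^{(k)}\|-R\,\big|=\mathbb E\|f^{(k)}\|-R+2\,\mathbb E(R-\|f^{(k)}\|)_+\longrightarrow0 .
$$
This proves (B). ∎

## 5. The logarithm is optimal

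The hypothesis $\|T\|\log n\to0$ cannot be replaced by $\|T\|\log n=O(1)$. Let $X^{(k)}$ be the direct sum of $\lceil e^{8k}\rceil$ independent $k\times k$ GUE matrices with entries of variance $1/k$, and take no deterministic matrices.

Since $\eta^{(k)}(1)=1$, the hypotheses on $\mathcal C_0$ hold with $B=\mathbb C$ and $x$ a standard semicircular element. Also $\|T^{(k)}\|=1/k$, so $\|T^{(k)}\|\log n_k\to8$.

The diagonal of $X^{(k)}$ consists of $n_k$ independent Gaussians of variance $1/k$. Their maximum is asymptotic in probability to $\sqrt{2\log n_k/k}$, which tends to $4$. Hence $\|X^{(k)}\|$ does not converge to $\|x\|=2$.
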